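# A sharp characterisation of $\mathbb S^3$ among closed $3$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $\mathbb S^3$ is the only closed orientable $3$-manifold which is a cyclic branched cover of knots in $\mathbb S^3$ for four different odd prime orders. Four is optimal; the best previous result required seven. We also treat arbitrary orders greater than two, for which the only irreducible exceptions are certain covers of torus knots. As an application, a hyperbolic $3$-manifold is a cyclic branched cover of order greater than two of at most three knots. The proofs rest on a sharp bound for finite groups acting on $3$-manifolds.

## 1 Introduction

For every $n\ge2$, the $3$-sphere has a rotation of order $n$ whose orbit space is again the $3$-sphere. Following [BFMPZ], we call an orientation-preserving periodic diffeomorphism of a closed, connected, orientable $3$-manifold $M$ a *hyperelliptic rotation* if its orbit space is $\mathbb S^3$ and all its nontrivial powers have the same circle, the *axis*, as fixed-point set. Thus $M$ has a hyperelliptic rotation of order $n$ exactly when it is the $n$-fold cyclic branched cover $M(K,n)$ of a knot $K\subset\mathbb S^3$.

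Boileau, Paoluzzi and Zimmermann [BPZ] proved that an integral homology sphere with hyperelliptic rotations of four different odd prime orders is $\mathbb S^3$. Boileau, Franchi, Mecchia, Paoluzzi and Zimmermann [BFMPZ] removed the homological hypothesis, at the price of requiring seven primes. Whether their bound is optimal is recorded as an open question in Paoluzzi's recent survey [Pa]. Our main result answers this question.

**Theorem 1.** *A closed, connected, orientable $3$-manifold $M$ is homeomorphic to $\mathbb S^3$ if and only if it admits hyperelliptic rotations of four different odd prime orders.*

*More generally, if $M$ admits hyperelliptic rotations of four different orders greater than $2$, and either one of these orders is a prime power or $M$ is a rational homology sphere, then $M$ is homeomorphic to $\mathbb S^3$.*

Three primes do not suffice: as noted in [BPZ], the Brieskorn sphere $\Sigma(3,5,7)$ covers torus knots with orders $3$, $5$ and $7$. It is also the double cover of a Montesinos knot, so the order $2$ has to be excluded.

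The theorem of [BPZ] does not mention axes, because on an integral homology sphere Smith theory provides them. In general one must ask for connected fixed-point sets. Indeed, the connected sum of sixty copies of $S^1\times S^2$ is a $p$-fold cyclic branched cover of a trivial link for $p=3,5,7,11$.

Seifert manifolds can cover knots with arbitrarily many composite orders [BFMPZ]. The key to Theorem 1 is that, among irreducible manifolds, a single family accounts for all such behaviour. Let $K_{a,b}$ denote a torus knot of type $(a,\pm b)$.

**Theorem 2.** *Let $M\ne\mathbb S^3$ be irreducible, and suppose that $M=M(K_i,n_i)$ for four different integers $n_i>2$. Then each $K_i$ is a nontrivial torus knot $K_{a_i,b_i}$, and $a_ib_i$ divides $n_i$. The manifold $M$ is Seifert fibred over an orientable surface of positive genus, with at most one singular fibre.*

Behind Theorem 2 is a result on finite groups. All actions will be smooth, faithful and orientation-preserving. A subgroup $C$ of a finite group $G$ acting on $M$ is *hyperelliptic* if it is generated by a hyperelliptic rotation. We call $C$ *saturated* if it is the whole pointwise stabiliser of its axis in $G$. When $M\neq\mathbb S^3$ this is automatic, by the Smith conjecture [MB] applied to $M/C$.

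**Theorem 3.** *A finite group acting on a closed, connected, orientable $3$-manifold has at most three conjugacy classes of saturated hyperelliptic subgroups of order greater than $2$.*

The bound in [BFMPZ, Theorem 2] is six, and counts only orders which are not powers of two. For branched covers we obtain:

**Corollary 1.** *Let $M$ be a closed, connected, orientable $3$-manifold other than $\mathbb S^3$.*

(i) *If $M$ is hyperbolic, it is a cyclic branched cover of order greater than $2$ of at most three inequivalent knots.*

(ii) *If $M$ is hyperbolic, it is a cyclic branched cover of at most twelve inequivalent knots.*

(iii) *If $M$ is hyperbolic or a rational homology sphere, it is a cyclic branched cover of knots for at most four different orders.*

Part (i) is sharp by [RZ], and $\Sigma(3,5,7)$ attains the bound in (iii). For hyperbolic manifolds the previous bounds in (ii) and (iii) were fifteen and nine [BFMPZ, Pa]. We do not claim that twelve is optimal.

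The difficulty in Theorem 3 comes from nonsolvable groups. As in [BFMPZ], a theorem of Mecchia [Me] leads to the groups $PSL_2(q)$. The main new step is to rule these out for $q\ge7$ by deforming a representation of an orbifold group. The dimension count is modelled on those of Thurston [Th, Chapter 5] for representation varieties and of Mazur [Ma] for deformation rings. Compare also Sawin and Wood [SW] for cohomological constraints on finite quotients of $3$-manifold groups. The classification of finite simple groups enters only through [Me], which uses the Gorenstein–Harada theorem.

Section 2 deduces Theorem 1 from Theorem 2. Theorem 3 is proved in Section 3, apart from the exclusion of $PSL_2(q)$, which occupies Section 4. Theorem 2 is proved in Section 5 for manifolds with trivial JSJ decomposition, and in Section 6 for the others. Section 7 contains the proof of Corollary 1 and an example.

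## 2 Proof of Theorem 1

Here we take Theorem 2 for granted. The sphere has hyperelliptic rotations of all orders. Conversely, suppose that $M\ne\mathbb S^3$ and that $M=M(K_i,n_i)$ for four different integers $n_i>2$.

**Claim 1.** *Every prime summand $M_0$ of $M$ is irreducible and is an $n_i$-fold cyclic branched cover of a knot, for each $i$.*

*Proof.* The manifold $M(K_i,n_i)$ is the connected sum of the $n_i$-fold covers of the prime factors of $K_i$. These covers are irreducible by the equivariant sphere theorem, and differ from $\mathbb S^3$ by the Smith conjecture. By uniqueness of the prime decomposition, $M_0$ is one of them. ∎

Apply Theorem 2 to $M_0$. Each $n_i$ is divisible by two coprime integers $a_i,b_i\ge2$, so it is not a prime power. Moreover the base of $M_0$ has positive genus, so $b_1(M)>0$. This proves Theorem 1. ∎

## 3 Finite groups containing hyperelliptic rotations

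In this section we prove Theorem 3. Let $G$ be a finite group acting on $M$, isometrically for some Riemannian metric. Let $\mathcal H$ be the set of its saturated hyperelliptic subgroups of order greater than $2$; we call these *members*. Distinct members have distinct axes, and hence intersect trivially.

We write $Z_G$ and $N_G$ for centralisers and normalisers. The centraliser of a member will be called a *Cartan subgroup*. Standard facts on finite groups can be found in [Go]. By *Burnside's theorem* we mean that a group has a normal $p$-complement if a Sylow $p$-subgroup is central in its normaliser.

The first two lemmas are essentially known; see [RZ] and [BFMPZ, Section 3]. We include proofs because we allow $M=\mathbb S^3$ and orders which are powers of two.

**Lemma 1.** *Let $C\in\mathcal H$ have axis $A$, and put $T=Z_G(C)$.*

(i) *$N_G(C)$ is the stabiliser of $A$ and the normaliser of every nontrivial subgroup of $C$. The group $T$ is abelian, is generated by two elements, and has index at most $2$ in $N_G(C)$. Every element of $N_G(C)\setminus T$ is an involution which reverses $A$, inverts $T$, and has a circle as fixed-point set. We call it an* inversion *of $C$.*

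(ii) *If $C'\in\mathcal H$ meets $T$ nontrivially, then $C'\subset T=Z_G(C')$.*

(iii) *$T$ contains at most three members. If it contains three, their orders are pairwise coprime.*

(iv) *$[N_G(T):N_G(C)]\le2$, with equality only if $T$ contains exactly two members and these are conjugate.*

(v) *For every field $\mathbb F$, no nonzero element of $H^1(M;\mathbb F)$ is fixed by $C$.*

*Proof.* (i) The first assertion holds because $A$ is the fixed-point set of every nontrivial subgroup of $C$, and $C$ is the pointwise stabiliser of $A$. The elements preserving $A$ and its orientation centralise $C$ and form a cyclic group modulo $C$. So they form an abelian group on two generators. An element $\tau$ reversing $A$ fixes two points of $A$ and is a half-turn there. All such elements are therefore involutions, and so they invert this abelian group. As $|C|>2$, that group is $T$.

The involution induced by $\tau$ on $M/C=\mathbb S^3$ fixes a circle, which meets the image of $A$ in two points. The preimage of this circle is a graph with two vertices, in which every edge joins the two vertices. Each component of $\operatorname{Fix}(\tau)$ is a circle in this graph, and so contains both vertices. Hence there is only one component.

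(ii) By (i), $C$ normalises $C'$. A generator of $C$ is not an involution, so it centralises $C'$. Both centralisers are abelian, hence they coincide.

(iii) The cyclic group $T/C$ acts on $\mathbb S^3$. Any other member $C'\subset T$ injects into $T/C$, and its image is a group of rotations about the image of its axis. The axes of these members are $C$-invariant, so different members give different circles. Their images in $T/C$ thus meet trivially and have coprime orders. A nonfree cyclic action on $\mathbb S^3$ is conjugate to an orthogonal one [BPo], so there are at most two such circles. Since $C$ can be any member in $T$, (iii) follows.

(iv) The group $N_G(T)$ permutes the members in $T$ and preserves their orders. Now use (iii).

(v) The orbifold group of $M/C$ is $\pi_1M\rtimes C$, whose abelianisation is $H_1(M)_C\times C$. It is also a knot group modulo the $|C|$-th power of a meridian, so its abelianisation has order $|C|$. Hence the group of coinvariants $H_1(M)_C$ is trivial. ∎

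**Lemma 2.** (i) *Let $p$ be an odd prime dividing the order of $C\in\mathcal H$, and let $P$ be the Sylow $p$-subgroup of $T=Z_G(C)$. Then $P$ is a Sylow subgroup of $G$, with $Z_G(P)=T$ and $N_G(P)=N_G(T)$. For every $p$-subgroup $R$ of $G$, the order of $N_G(R)/Z_G(R)$ divides $[N_G(T):T]$, which divides $4$.*

(ii) *Let $Q$ be a $2$-subgroup of $G$. At most two members meet $Q$ in a group of order at least $4$, and they have the same centraliser.*

*Proof.* (i) Lemma 1(i) gives $Z_G(P)=T$, whence $N_G(P)=N_G(T)$. By Lemma 1(i) and (iv), the index of $T$ in this group divides $4$. So $P$ is a Sylow subgroup of its normaliser, and hence of $G$. We may assume $R\subset P$. Then $T\subset Z_G(R)$, and the Frattini argument gives $N_G(R)=Z_G(R)\,(N_G(R)\cap N_G(P))$.

(ii) Let $D$ be such a member, and put $T=Z_G(D)$ and $Q_1=N_Q(T)$. We first show that any member $D'$ containing an element $x\in Q_1$ of order $4$ lies in $T$.

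If $x$ normalises $D$, then $x\in T$ and Lemma 1(ii) applies. Otherwise, let $z$ be the involution of $D$. By Lemma 1(iv), $x^2$ normalises $D$ and so commutes with $z$. Hence $z$ normalises $D'$. Then $zxzx^{-1}$ is a nontrivial element of $D'\cap T$, and Lemma 1(ii) applies again.

It follows that $N_Q(Q_1)$ conjugates $D$ into $T$, and so normalises $T$. Thus $N_Q(Q_1)=Q_1$, which forces $Q_1=Q$. All the members in question therefore lie in $T$, and Lemma 1(iii) allows at most two. ∎

**Remark 1.** Let $p$ and $T$ be as in Lemma 2(i), and let $\bar R$ be a Sylow $p$-subgroup of a section $S=X/Y$ of $G$. It is the image of a Sylow subgroup $R$ of $X$, and $N_X(R)$ maps onto $N_S(\bar R)$. So the order of the *automiser* $N_S(\bar R)/Z_S(\bar R)$ divides $[N_G(T):T]$.

Let $\Pi$ be the set of odd primes dividing the order of some member. By Lemma 2(i), each $p\in\Pi$ *belongs* to a single conjugacy class of Cartan subgroups, namely the centralisers of the Sylow $p$-subgroups. Call a Cartan subgroup *odd* if some prime of $\Pi$ belongs to it, and *even* otherwise. By Lemma 2(ii) and Sylow's theorem:

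**(A)** *All members of order divisible by $4$ have conjugate centralisers. In particular there is at most one class of even Cartan subgroups.*

The *weight* of a Cartan subgroup is the number of conjugacy classes of members represented in it. It is at most three. We must show that the *total weight*, summed over the classes of Cartan subgroups, is at most three. Two more observations will be used repeatedly.

**(B)** *Let $p,\ell\in\Pi$. If a Sylow $p$-subgroup $P$ of $G$ normalises a subgroup of order prime to $p$ which contains a Sylow $\ell$-subgroup of $G$, then $p$ and $\ell$ belong to the same class.*

Indeed, $P$ then normalises some Sylow $\ell$-subgroup $P'$. By Lemma 2(i) it centralises $P'$, and Lemma 1(ii) gives $Z_G(P)=Z_G(P')$.

**(C)** *Suppose that $G$ is $p$-solvable for some $p\in\Pi$. Let $P$ be a Sylow $p$-subgroup, $T=Z_G(P)$, and $O$ the largest normal subgroup of order prime to $p$. Then $OP$ is normal, contains $T$, and has index dividing $[N_G(T):T]$. There is only one class of odd Cartan subgroups.*

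Indeed, by the Hall–Higman lemma the largest normal $p$-subgroup of $G/O$ contains its centraliser. As $P$ is abelian, this subgroup is $OP/O$, and $T\subset OP$. The Frattini argument gives $G=O\,N_G(P)$. The last assertion now follows from (B).

Let $L$ be the last term of the derived series of $G$. The following proposition will be proved in Section 4.

**Proposition 1.** *Suppose that $L$ contains an inversion of a member $C$ whose order is divisible by an odd prime $p$. Then:*

(i) *the subgroup of order $p$ of $C$ lies in $L$, but in no proper normal subgroup of $L$;*

(ii) *every nonabelian composition factor of $G$ is $A_5$, $A_7$ or $A_8$;*

(iii) *$G$ is $\ell$-solvable for every $\ell\in\Pi\setminus\{3,5\}$.*

**Lemma 3.** *There are at most two classes of odd Cartan subgroups.*

*Proof.* Suppose that three primes of $\Pi$ belong to three different classes. By (C) and Proposition 1(iii), $L$ contains no inversion of a member whose order has an odd prime factor. Let $H$ be the preimage in $G$ of a Hall $\Pi$-subgroup of the solvable group $G/L$. It contains a Sylow $p$-subgroup of $G$ for each $p\in\Pi$, and all its involutions lie in $L$.

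Let $p$ be one of the three primes, $P\subset H$ a Sylow $p$-subgroup, and $W=N_H(P)/Z_H(P)$. The absence of inversions gives $|W|\le2$. If $W$ were trivial, $H$ would have a normal $p$-complement, contrary to (B). So $|W|=2$.

Call $x\in H$ *$p$-generic* if it is conjugate in $H$ to an element of $P$ not fixed by $W$. By Burnside's theorem $Z_H(x)$ then has a normal $p$-complement. So exactly $|Z_H(x)|/|P|$ elements of $H$ have $p$-part $x$.

As $P$ is abelian, two elements of $P$ are conjugate in $H$ only if they lie in the same $W$-orbit. There are thus $(|P|-|P^W|)/2$ classes of $p$-generic elements. Consequently the proportion of elements of $H$ with $p$-generic $p$-part is
$$\frac{|P|-|P^W|}{2|P|}\ \ge\ \frac12\Bigl(1-\frac1p\Bigr).$$
Since $\frac13+\frac25+\frac37>1$, two of the three sets so defined intersect. So for two of our primes $p\neq\ell$, a $p$-generic element $x$ commutes with an $\ell$-generic element $y$.

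Let $R\ni y$ be a Sylow $\ell$-subgroup of the normal $p$-complement of $Z_H(x)$. Some Sylow $p$-subgroup of $Z_H(x)$ normalises $R$, and it centralises $R$ by Lemma 2(i). Hence $Z_H(y)$ contains Sylow subgroups of $G$ for both $p$ and $\ell$. It also has a normal $\ell$-complement, which contradicts (B). ∎

**Lemma 4.** *Suppose that $p\in\Pi$ belongs to a Cartan subgroup $T$ of weight at least two, and that $G$ is not $p$-solvable. Then the hypothesis of Proposition 1 holds, $p\in\{3,5\}$, and the Sylow $p$-subgroup $P$ of $T$ has order $p$.*

*Proof.* Let $C\subset T$ be a member of order divisible by $p$. By Lemma 1(iv), $N_G(P)=N_G(C)$. The group $LP$ is not $p$-solvable, so by Burnside's theorem it contains an inversion $\tau$ of $C$. As $[LP:L]$ is odd, $\tau\in L$. Hence $P=[P,\tau]\subset L$.

Let $S=L/N$ be a simple quotient of $L$. By Proposition 1(i), $P\not\subset N$. The argument just given shows that $NP$ contains no inversion of $C$. So $NP$, and hence $N$, has a normal $p$-complement $N_1$.

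The group $R=P\cap N$ maps isomorphically onto $N/N_1$, and $L=N_1N_L(R)$. By Lemma 2(i), $L$ acts on $N/N_1$ through a $2$-group. Since $L$ is perfect, it acts trivially. But $\tau$ inverts $R$, so $R=1$.

Thus $P$ is isomorphic to a Sylow subgroup of $S$, whose automiser has order at most $2$ by Remark 1. In $A_7$ and $A_8$, the automisers of the Sylow $3$-, $5$- and $7$-subgroups all have order at least $3$. By Proposition 1(ii), $S=A_5$. ∎

**Lemma 5.** *If $G$ has both odd and even Cartan subgroups, then the even ones have weight one and the odd ones have weight at most two.*

*Proof.* Let $T_0$ be an even Cartan subgroup, $D\subset T_0$ a member, and $z$ the involution of $D$. Note that $z$ is a square in $D$. By Lemma 1(ii), no conjugate of $z$ lies in an odd Cartan subgroup.

**The even subgroups.** Suppose that $T_0$ contains a member $D'$ not conjugate to $D$, with involution $z'$. By Lemma 1(iii), $D$ and $D'$ are the only members in $T_0$.

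We claim that $z$ commutes with none of its other conjugates. Let $t\ne z$ be a conjugate commuting with $z$, and let $D_t\subset T_t$ be the corresponding conjugates of $D\subset T_0$. By Lemma 1(ii), $t\notin T_0$. So $t$ inverts $T_0$, and commutes with $z'$ too.

Both $z$ and $z'$ therefore normalise $D_t$. Neither lies in $T_t$, as $T_t\neq T_0$. Hence $zz'$ is an involution of $T_t$. This abelian group has two generators and contains $\mathbb Z_4\times\mathbb Z_4$, so $zz'=u^2$ for some $u\in T_t$. Then $uzu^{-1}=u^2z=z'$, so $D$ and $D'$ are conjugate. This contradiction proves the claim.

Glauberman's $Z^*$-theorem [Gl] says that for such an involution $G=O(G)Z_G(z)$, where $O(G)$ is the largest normal subgroup of odd order. Since $Z_G(z)=N_G(D)$ has a normal $2$-complement, so does $G$. Hence, for $p\in\Pi$, the group $D$ normalises a Sylow $p$-subgroup and its centraliser $T$.

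Let $C\subset T$ be a member of order divisible by $p$. Being a square in $N_G(T)$, the element $z$ normalises $C$. As $z\notin T$, it is an inversion of $C$. So the axes of $C$ and $D$ meet at a right angle. The stabiliser of a common point is a finite subgroup of $SO(3)$ with distinct axes of orders $|C|\ge3$ and $|D|\in\{4,8,\dots\}$. It must be octahedral, with $|C|=3$. But a threefold and a fourfold axis of a cube are never perpendicular. Hence $T_0$ has weight one.

**The odd subgroups.** Suppose that an odd Cartan subgroup $T$ has weight three. Its members have pairwise coprime orders, and by (A) none of these is a power of two. So some prime $p\ge7$ belongs to $T$. By Lemma 4, $G$ is $p$-solvable.

In the notation of (C), $[G:OP]\le2$, so the square $z$ lies in $O$. The group $P$ normalises a Sylow $2$-subgroup $Q$ of $O$. We shall show that $P$ centralises a conjugate of $z$, which is impossible as $Z_G(P)=T$.

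If $G=OP$, then $Q$ contains a conjugate of $D$, and $P$ normalises this conjugate by Lemma 2(ii).

Suppose $G\neq OP$, and put $J=N_G(Q)$. Two Frattini arguments give $G=OJ$ and $J=(J\cap OP)N_J(P)$. So $N_J(P)\not\subset T$, and some element of $J$ inverts $P$.

By Lemma 2(ii), a Sylow $2$-subgroup of $G$ containing $D$ normalises $T_0$. It thus has a two-generator abelian subgroup of index at most $4$. Hence $Q$ is generated by four elements, and $J$ acts on the Frattini quotient of $Q$ through a subgroup of $GL_4(2)\cong A_8$. The only nontrivial $p$-elements of $A_8$ with $p\ge7$ are the $7$-cycles, and these are not conjugate to their inverses in $A_8$. So $P$ acts trivially on the Frattini quotient, hence on $Q$. As $Q$ contains a conjugate of $z$, we are done. ∎

*Proof of Theorem 3.* If there is at most one class of odd Cartan subgroups, the total weight is at most three by Lemma 1(iii), (A) and Lemma 5. By Lemma 3 we may thus assume that there are exactly two classes. If both have weight one, (A) and Lemma 5 again give the result.

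Suppose then that an odd Cartan subgroup $T$ has weight at least two. By (C), $G$ is not $p$-solvable for any $p\in\Pi$. Lemma 4 and Proposition 1(iii) give $\Pi=\{3,5\}$, with one prime belonging to each class. By Lemma 4, only one member in $T$ has order divisible by an odd prime. The others have order divisible by $4$, so $T$ has weight two by Lemma 1(iii).

By (A) there is now no even Cartan subgroup. The other odd class has weight one, since otherwise it too would contain a member of order divisible by $4$. The total weight is three. ∎

## 4 Deformations and the groups $PSL_2(q)$

In this section we prove Proposition 1. Let $q\geq 7$ be a power of an odd prime $r$. The adjoint representation of $PSL_2(q)$ on $\mathfrak{sl}_2$ is absolutely irreducible and self-dual. Its character takes the values $t^2-1$, $t\in\mathbb F_q$, which generate $\mathbb F_q$. Its twists by the automorphisms of $\mathbb F_q$ are therefore pairwise nonisomorphic.

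**Lemma 6.** *Let $X$ be $PSL_2(q)$ or $PGL_2(q)$, with $q\ge7$ odd. Suppose that $X$ acts on a closed, connected, orientable $3$-manifold with some noncyclic point stabiliser. Let $\Gamma$ be the fundamental group of the quotient orbifold, and $\bar\rho\colon\Gamma\to X$ the natural surjection. Then there are a Noetherian local domain $R$, with finite residue field $\mathbb F\supset\mathbb F_q$, and a lift $\rho\colon\Gamma\to PGL_2(R)$ of $\bar\rho$ with infinite image.*

*Proof.* **A presentation.** The singular set of the quotient consists of $c\ge0$ circles and a nonempty trivalent graph with $e$ edges. Its exterior $Y$ has the same Euler characteristic as the graph, namely $-e/3$.

Since the graph is nonempty, $Y$ has a handle decomposition without $3$-handles relative to the $c$ tori around the circles. So $Y$ is homotopy equivalent to a $2$-complex containing these tori with their standard cell structures. Hence $\pi_1Y$ has a presentation with $g$ generators and $s$ relators, where
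$$1-g+s=-e/3,$$
and $c$ of the relators are the commutators $[\mu,\lambda]$ of a meridian and a longitude of the circles. We obtain $\Gamma$ by adding one relation $\mu^m=1$ for each edge and each circle. Here $\mu$ is a meridian and $m\ge2$ is the order of $\bar\rho(\mu)$.

**The equations.** Let $\Lambda$ be the localisation, at a prime above $r$, of the ring of integers of the $|X|$-th cyclotomic field. Its residue field $\mathbb F$ contains $\mathbb F_q$. The images of the generators under $\bar\rho$ define an $\mathbb F$-point of the smooth $\Lambda$-scheme $(PGL_2)^g$. Let $B$ be the local ring at this point; it has Krull dimension $3g+1$.

Every word in the generators defines an element of $PGL_2(B)$, which we represent by a matrix. We impose the following equations, all of which hold modulo the maximal ideal of $B$.

(a) For each of the $s-c$ relators other than the commutators, we require its matrix to be scalar. This takes three equations.

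(b) For each edge, let $U$ be the matrix of $\mu$. Either $m$ is prime to $r$, or $m=r$ and $\bar\rho(\mu)$ is unipotent. In both cases the ratio of the eigenvalues of $\bar\rho(\mu)$ is the reduction of a primitive $m$-th root of unity $\zeta\in\Lambda$. We impose the single equation
$$(\operatorname{tr}U)^2=(2+\zeta+\zeta^{-1})\det U.$$
In any quotient domain of $B$, this equation makes $U^m$ scalar. Indeed, if $\zeta\neq1$ there, then $U$ has distinct eigenvalues with ratio $\zeta^{\pm1}$. If $\zeta=1$ there, then the characteristic is $r=m$ and $U$ is projectively unipotent.

(c) For each circle, let $U,U'$ be the matrices of $\mu,\lambda$. Their reductions commute or anticommute.

If they commute, we impose the equation in (b), and require $U'$ to be a multiple of $U$ in the free rank three module of matrices modulo scalars. The reduction of $U$ is not scalar, so one of its three coordinates is a unit and this requirement takes two equations. It holds residually, since a matrix commuting with a nonscalar $2\times2$ matrix is a linear polynomial in it.

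If they anticommute, then $m=2$, and we impose $\operatorname{tr}U=\operatorname{tr}U'=\operatorname{tr}UU'=0$. These equations make $U^2$ scalar and give $UU'=-U'U$.

In either case, three equations ensure both $[\mu,\lambda]=1$ and $\mu^m=1$.

The total number of equations is $3(s-c)+e+3c=3g-3$. By Krull's height theorem, $B$ has a quotient domain $R$ of dimension at least $4$ in which all of them hold. This gives a lift $\rho\colon\Gamma\to PGL_2(R)$ of $\bar\rho$.

**The image is infinite.** Suppose that it is finite. If $R$ has characteristic zero, the image is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. None of these maps onto $X$.

So $R$ has characteristic $r$. It is then the local ring at $\bar\rho$ of an $\mathbb F$-subvariety $Z\subset(PGL_2)^g$ of dimension at least $4$, whose points are representations of $\Gamma$. For $\gamma\in\Gamma$, the coefficients of the characteristic polynomial of $\operatorname{Ad}\rho(\gamma)$ are algebraic over $\mathbb F$. They therefore equal their residues, and are constant on $Z$.

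By the Brauer–Nesbitt theorem, for each $\sigma\in Z(\bar{\mathbb F})$ the representation $\operatorname{Ad}\sigma$ is conjugate in $GL_3(\bar{\mathbb F})$ to the irreducible representation $\operatorname{Ad}\bar\rho$. By Schur's lemma the conjugating matrix preserves the trace form up to a scalar. After rescaling, it lies in $SO_3(\bar{\mathbb F})=PGL_2(\bar{\mathbb F})$. Thus $Z$ lies in a single conjugation orbit, and $\dim Z\le3$. This is a contradiction. ∎

We shall use the following special case of [Me, Theorems 1 and 2].

**Theorem** (Mecchia). *Let $L$ be a finite perfect group acting on a closed orientable $3$-manifold, and containing an involution with nonempty connected fixed-point set. Then either $L$ has a solvable normal subgroup whose quotient embeds in $GL_4(2)$, or $L/O(L)$ is $PSL_2(q)$ or a central product $SL_2(q)\times_{\mathbb Z_2}SL_2(q')$, with $q,q'\geq 5$ odd.*

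*Proof of Proposition 1.* Let $\tau\in L$ be the inversion, $C_p\subset C$ the subgroup of order $p$, and $P$ the Sylow $p$-subgroup of $T=Z_G(C)$.

**Part (i).** We have $P=[P,\tau]\subset L$. Suppose that $C_p\subset N$ with $N$ normal in $L$. Then $P\cap N$ is a Sylow subgroup of $N$, and its centraliser in $G$ is $T$. Its normaliser thus lies in the solvable group $N_G(T)$. By the Frattini argument $L/N$ is solvable, so $N=L$.

**Part (ii).** Mecchia's theorem applies to $L$ by Lemma 1(i). A nonsolvable subgroup of $GL_4(2)\cong A_8$ has just one nonabelian composition factor, which is $A_5\cong PSL_2(5)$, $PSL_2(7)$, $A_6\cong PSL_2(9)$, $A_7$ or $A_8$ [At]. So in all cases $L$ modulo its solvable radical is a product of one or two simple groups, each of which is $A_7$, $A_8$ or $PSL_2(q)$ with $q$ odd. These are all the nonabelian composition factors of $G$.

Suppose that one of them is $S=PSL_2(q)$ with $q\ge7$. By (i), $p$ divides the order of each factor. Since $C$ centralises $P$, it cannot exchange two factors. Conjugation therefore gives a homomorphism
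$$LC\longrightarrow\operatorname{Aut}(S)=PGL_2(q)\rtimes\operatorname{Aut}(\mathbb F_q).$$
Let $H$ be the preimage of $PGL_2(q)$, and let $X=H/H_0$ be its image, which contains $S$.

The group $X$ acts on the closed orientable $3$-manifold $M/H_0$. By (i), the images of $C_p$ and $\tau$ generate a dihedral group of order $2p$, and this group fixes a point. So Lemma 6 applies.

The orbifolds $M/H$ and $(M/H_0)/X$ have the same underlying space, and the branching orders of the second divide those of the first. So the fundamental group $\Gamma_H$ of the first maps onto that of the second. We obtain $\rho\colon\Gamma_H\to PGL_2(R)$ with infinite image, lifting $\Gamma_H\to H\to X$.

The kernel $\pi_1M$ of $\Gamma_H\to H$ has finite index. Hence $\rho(\pi_1M)$ is nontrivial, although it is trivial modulo the maximal ideal $\mathfrak m$ of $R$. By Krull's intersection theorem, there is a largest $j\ge1$ such that it is trivial modulo $\mathfrak m^j$. Reduction modulo $\mathfrak m^{j+1}$ gives a nonzero $H$-equivariant homomorphism
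$$H_1(M)\longrightarrow\mathfrak{sl}_2(\mathbb F)\otimes_{\mathbb F}\mathfrak m^j/\mathfrak m^{j+1},$$
where $H$ acts on the first factor by the adjoint representation. Dually, $H^1(M;\mathbb F)$ contains an $H$-submodule $\mathfrak g\cong\mathfrak{sl}_2(\mathbb F)$.

Let $\psi$ generate $C$, and put $k=[LC:H]$. The submodules $\mathfrak g,\psi\mathfrak g,\dots,\psi^{k-1}\mathfrak g$ are twists of $\mathfrak g$ by distinct automorphisms of $\mathbb F_q$. They are irreducible and pairwise nonisomorphic, so their sum is direct.

Every element of $PGL_2$ has the eigenvalue $1$ in the adjoint representation. Thus $\psi^k\in H$ fixes some nonzero $v\in\mathfrak g$. Then $v+\psi v+\dots+\psi^{k-1}v$ is nonzero and fixed by $C$. This contradicts Lemma 1(v).

**Part (iii).** By (ii), only $\ell=7$ needs attention. The Sylow $7$-subgroups of $A_7$ and $A_8$ have automisers of order $3$. If $7\in\Pi$, Remark 1 shows that neither group is a section of $G$. ∎

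## 5 Geometric manifolds

We now prove Theorem 2 when the JSJ decomposition of $M$ is trivial. The knots $K_i$ in that theorem are nontrivial and prime. We first recall how the geometry of such a knot is reflected in its covers.

**Lemma 7.** *Let $K$ be a nontrivial prime knot and let $n>2$.*

(i) *If $K$ is hyperbolic, then $M(K,n)$ has a hyperbolic metric invariant under the covering group, unless $K$ is the figure-eight knot and $n=3$. In that case $M(K,n)$ is flat.*

(ii) *If $K$ is a torus knot, then $M(K,n)$ is Seifert fibred with nonzero Euler number.*

(iii) *If $K$ is a satellite knot, the JSJ tori of its exterior lift to the JSJ tori of $M(K,n)$. Each piece of $M(K,n)$ carries a hyperbolic structure or a Seifert fibration lifted from the quotient. The fibration of a Seifert piece is unique up to isotopy.*

*Proof.* These are standard consequences of the orbifold theorem [BPo, BMP]; see also [BPa, Pa]. We recall the argument for (iii).

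Since $K$ is prime, the piece of its exterior adjacent to $K$ is hyperbolic or a cable space. Fill in $K$ as a singular circle of order $n$. In the first case the resulting orbifold is irreducible with incompressible boundary. It is atoroidal, because $n>2$ and a sphere meets $K$ in an even number of points. It is not Seifert fibred, since $K$ would be a fibre, so it is hyperbolic. In the second case the fibration extends, with $K$ as a fibre.

All Seifert pieces then have orientable bases of negative orbifold Euler characteristic, and the fibrations of adjacent pieces do not match. These properties persist in the cover. ∎

Let $a\ge2$ and $b\ge1$ be coprime. Regard $K_{a,b}$ as a regular fibre of the Seifert fibration of $\mathbb S^3$ with multiplicities $a$ and $b$. Put
$$d=\gcd(a,n),\qquad e=\gcd(b,n),\qquad \gamma=n/de.$$
Up to sign, the linking numbers of $K_{a,b}$ with a regular fibre, the fibre of multiplicity $a$ and that of multiplicity $b$ are $ab$, $b$ and $a$. The preimages of these fibres in $M(K_{a,b},n)$ thus have $de$, $e$ and $d$ components.

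The base orbifold $\mathcal B(a,b,n)$ of the lifted fibration is therefore a regular cover of $S^2(a,b,n)$ of degree $de$. By the Riemann–Hurwitz formula it has genus $(d-1)(e-1)/2$. It has
$$e\text{ points of order }a/d,\qquad d\text{ points of order }b/e,\qquad\text{one point of order }\gamma,$$
the last corresponding to the axis. These three orders are pairwise coprime. Points of order $1$ are not counted as cone points.

**Lemma 8.** *Suppose that four triples $(a,b,n)$, with $a,b\ge2$ coprime and with four different values of $n>2$, give the same orbifold $\mathcal B$. Then $\mathcal B$ has positive genus, $\gamma$ is the same for all four triples, and each triple satisfies $d=a$ and $e=b$.*

*Proof.* Suppose that the genus is zero, so that $d=1$ or $e=1$ for each triple. If no cone order is repeated, then $d=e=1$ and $n$ is one of three cone orders. Otherwise exactly one cone order is repeated, and it occurs $de$ times. Complete the remaining cone orders to a pair by adding $1$'s. Then $\gamma$ belongs to this pair, so $n=de\gamma$ takes at most two values. Both cases are impossible.

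So the genus is positive and $d,e\ge2$. Then $\gamma$ is the unique unrepeated cone order, or $1$ if there is none. If some cone order is repeated, it occurs $d$ or $e$ times, and the genus determines the other of these two numbers. This would determine $n$. Hence $a/d=b/e=1$. ∎

**Proposition 2.** *Theorem 2 holds if the JSJ decomposition of $M$ is trivial.*

*Proof.* By Lemma 7, the $K_i$ are all hyperbolic or all torus knots. In the first case $M$ is hyperbolic, because some $n_i>3$. By Mostow rigidity the four covering groups are conjugate into the finite group $\operatorname{Isom}^+(M)$, contradicting Theorem 3.

In the second case each $\mathcal B(a_i,b_i,n_i)$ has positive genus or, as $n_i>2$, at least three cone points. For such a manifold, a Seifert fibration with orientable base is unique up to isomorphism [Or]. So the four orbifolds coincide, and Lemma 8 gives the conclusion. ∎

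## 6 Manifolds with nontrivial JSJ decomposition

The next proposition completes the proof of Theorem 2.

**Proposition 3.** *An irreducible manifold $M$ with nontrivial JSJ decomposition does not admit hyperelliptic rotations of four different orders greater than $2$.*

*Proof.* Suppose that $\psi_1,\dots,\psi_4$ are such rotations, with orders $n_i$ and quotient knots $K_i$. After conjugation we may assume that they all preserve the same JSJ family. We shall choose a piece invariant under all four, and close it up by the filling used in [BPZ, Section 5].

A JSJ torus of the exterior of $K_i$ splits $\mathbb S^3$ into a solid torus containing $K_i$ and a nontrivial knot exterior $E$. Since $H_1(\partial E)\to H_1(E)$ is onto, each component of the preimage of $E$ has connected boundary. By Lemma 7, every JSJ torus of $M$ therefore separates, and the dual graph is a tree.

Each $\psi_i$ fixes the vertex containing its axis, so it inverts no edge. Hence all the $\psi_i$ fix the centre of the tree pointwise. Among the pieces invariant under all four rotations, let $V$ be the one nearest to the axis of $\psi_1$. This choice ensures:

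**(D)** *If $V$ misses the axis of $\psi_1$, then the torus of $\partial V$ facing that axis is not invariant under all the $\psi_i$.*

Each component $W$ of $M\setminus\operatorname{int}V$ is bounded by one torus, on which exactly one slope is rationally null-homologous in $W$. Let $M'$ be the Dehn filling of $V$ along these slopes. It does not depend on $i$.

**Claim 2.** *Each $\psi_i|_V$ extends to a hyperelliptic rotation $\psi_i'$ of $M'$ of order $n_i$. Its axis lies in $V$ or is the core of a filling torus. The remaining cores project to a trivial link $\mathcal L_i$, possibly empty, in $M'/\psi_i'=\mathbb S^3$.*

*Proof.* The complement of $V/\psi_i$ in $\mathbb S^3$ consists of nontrivial knot exteriors $E_1,\dots,E_k$ and, if $V$ misses the axis, a solid torus $U\supset K_i$.

A Seifert surface in $E_j$ lifts to the cover. So the filling slopes over $\partial E_j$ are the homeomorphic lifts of the longitude of $E_j$. Replace $E_j$ by a solid torus having this longitude as meridian. The covering extends over it without branching.

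If $U$ occurs, its preimage is connected, and so has connected boundary. Hence the winding number of $K_i$ in $U$ is prime to $n_i$. The preimage of a meridian of $U$ is thus a single curve. It bounds the preimage of a meridian disc, so it is the filling slope. The covering therefore extends over $U$, with branching of order $n_i$ along the core.

Finally, disjoint nontrivial knot exteriors in $\mathbb S^3$ lie in disjoint balls. Replacing them by solid tori as above yields $\mathbb S^3$ again, and the cores form a trivial link [Bu, Section 2]. ∎

Let $K_i'\subset\mathbb S^3$ be the image of the axis of $\psi_i'$. We distinguish two cases.

**$V$ is hyperbolic.** Let $G$ be the finite group of orientation-preserving isometries of $V$ which preserve the system of filling slopes. Its action extends to $M'$, in the standard way on the filling tori. By Lemma 7 and Mostow–Prasad rigidity, $G$ contains a conjugate of each $\psi_i'$ by a map preserving $V$. We keep the name $\psi_i'$ for it. The following claim then contradicts Theorem 3.

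**Claim 3.** *The subgroup $C=\langle\psi_i'\rangle$ is saturated in $G$, even if $M'=\mathbb S^3$.*

*Proof.* We adapt the argument of [BPZ, Lemma 1]. If $C$ is not saturated, the pointwise stabiliser of its axis induces a nontrivial rotation $\phi$ of $M'/C=\mathbb S^3$. This rotation has axis $K_i'$ and preserves $\mathcal L_i$. By the Smith conjecture, $K_i'$ is trivial. If $\mathcal L_i$ is empty, then $V$ covers the exterior of $K_i'$ and is a solid torus, which is absurd.

Otherwise the exterior of $\mathcal L_i$ has compressible boundary. The equivariant loop theorem [MY] gives a compressing disc $\Delta$ such that $\phi(\Delta)$ equals $\Delta$ or is disjoint from it. If $\Delta$ meets $K_i'$, then $\phi$ preserves $\Delta$ and fixes no point of its boundary. It is then a rotation of $\Delta$, so $\Delta$ meets $K_i'$ transversely in exactly one point.

In all cases, a component of the preimage of $\Delta$ is a disc meeting the axis at most once. It gives a compressing disc for $\partial V$, or an essential annulus joining two different components of $\partial V$. Neither exists in a hyperbolic piece. ∎

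**$V$ is Seifert fibred.** By the description of the Seifert pieces of knot exteriors [JS, Bu], each $\psi_i$ is of one of the following types.

1. $V$ misses the axis and $V/\psi_i$ is a composing space. The core of $U$ is a composite knot.
2. $V$ misses the axis and $V/\psi_i$ is a torus knot exterior.
3. $V$ misses the axis and $V/\psi_i$ is a cable space. The core of $U$ is a cable knot.
4. $V$ contains the axis and $V/\psi_i$ is a solid torus, in which $K_i$ is a cable of the core.

In type 1 the meridian of $U$ is a fibre, and the longitudes of the $E_j$ are not. So the torus facing the axis is the only one whose filling slope is a fibre. In type 2 it is the only component of $\partial V$. By (D), $\psi_1$ is therefore of type 3 or 4. In these types no filling slope is a fibre. Hence type 1 does not occur for any $i$, and the fibration of $V$ extends to $M'$.

For each $i$, this fibration of $M'$ is lifted from a fibration of $\mathbb S^3$ with regular fibre $K_i'=K_{a,b}$, where $a\ge2$ and $b\ge1$. We use the notation of Section 5. In types 3 and 4, $\mathcal L_i$ is the fibre of multiplicity $b$. So the number $m$ of components of $\partial V$ is $1$ in type 2, $d+1$ in type 3, and $d$ in type 4.

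Suppose that $M'\ne\mathbb S^3$. Then $b\ge2$ for all $i$, and Lemma 8 shows that $d,e\ge2$ and that $\gamma$ is independent of $i$. Considering $\psi_1$ gives $m\ge2$, so type 2 does not occur. Thus $d\in\{m-1,m\}$ for all $i$. Since $d$ and the genus determine $e$, the order $n_i=de\gamma$ takes at most two values.

Suppose that $M'=\mathbb S^3$. Then every $K_i'$ is trivial. So $b=e=1$, type 2 does not occur, and the cores over $\mathcal L_i$ are regular fibres. In type 3, $d=m-1$ and $\gamma$ is the largest multiplicity of a filling core. This leaves one value for $n_i=d\gamma$. In type 4, $d=m$ and $\gamma$ is one of the two multiplicities of the fibration of $M'$. This leaves at most two values.

In both cases there are at most three different orders. This contradiction proves Proposition 3, and with it Theorem 2. ∎

## 7 Branched covers of $\mathbb S^3$

*Proof of Corollary 1.* **Part (i).** By the orbifold theorem, every covering group is conjugate into the finite group $\operatorname{Isom}^+(M)$. It is saturated there because $M\ne\mathbb S^3$. Conjugate groups have the same order and equivalent quotient knots. So Theorem 3 leaves at most three pairs $(K,n)$ with $n>2$ and $M=M(K,n)$.

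**Part (ii).** By Reni's theorem [Re], a hyperbolic manifold is the double branched cover of at most nine inequivalent knots. Add this to the bound in (i).

**Part (iii).** There are at most three orders greater than $2$. This follows from the proof of (i) if $M$ is hyperbolic, and from Theorem 1 if $M$ is a rational homology sphere. ∎

**Remark 2.** The exceptional manifolds of Theorem 2 do occur; compare the circle bundles in [BFMPZ]. By Section 5, $M(K_{a,b},ab)$ is a circle bundle over the surface of genus $(a-1)(b-1)/2$, and its Euler number is $\pm1$. The pairs $(2,25)$, $(3,13)$, $(4,9)$ and $(5,7)$ all give genus $12$. So a single manifold has hyperelliptic rotations of orders $50$, $39$, $36$ and $35$. The additional hypothesis in the second part of Theorem 1 therefore cannot be omitted.
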